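\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Embedded constrained Willmore tori in every conformal class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every compact Riemann surface of genus one admits infinitely many M\"obius inequivalent conformal embeddings in the $3$-sphere as a constrained Willmore surface. These tori carry a polynomial conserved quantity of type $2$ and none of lower type. In higher genus, we show that the cyclic symmetry of Lawson's surface $\xi_{g,1}$ forces a constrained Willmore surface to have a polynomial conserved quantity. We realise all nearby conformal classes with this symmetry by embedded surfaces, obtaining, in every genus, closed embedded special constrained Willmore surfaces of least type greater than $1$.
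\end{abstract}

\maketitle

\section{Introduction}

Constrained Willmore surfaces are the critical points of the Willmore energy among conformal immersions of a fixed Riemann surface. They are the natural candidates for a best shape of that Riemann surface in space. By a theorem of Garsia \cite{Ga}, every compact Riemann surface embeds conformally in $S^3$, and one may ask whether the embedding can be chosen to be constrained Willmore. The main purpose of this article is to answer this question in genus one.

Pinkall \cite{Pi} realised every conformal class of tori by a Hopf torus. L.~Heller \cite{He1} proved that every class contains an \emph{immersed} constrained Willmore Hopf torus, by a minimisation that gives no control of self-intersections. Embeddings have been obtained from the Li--Yau inequality \cite{LY}: a class whose Willmore infimum is below $8\pi$ contains an embedded minimiser \cite{KS}. This covers a neighbourhood of the rectangular classes, and minimisers in non-rectangular classes close to the square one are identified in \cite{HN}. Constant mean curvature gives nothing more, since embedded tori of constant mean curvature in $S^3$ are rotational \cite{AL}, hence rectangular. Other embedded equivariant examples are known \cite{Pi,He1}, but, to our knowledge, they have not been shown to exhaust the conformal classes.

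A constrained Willmore surface has an associated family of flat connections \cite{BC,BQ}. Quintino and Santos \cite{QS} call the surface \emph{special of type $d$} if this family has parallel sections forming a suitable Laurent polynomial of degree at most $d$ in the spectral parameter. They show that, in $S^3$, type $1$ means constant mean curvature in a space-form. Their theory is local, and leaves open which closed surfaces lie higher in the hierarchy.

We prove that \emph{every conformal class of tori contains infinitely many embedded constrained Willmore tori, of least type exactly $2$} (Theorem \ref{tori}). The idea is to corrugate, as in the work of Nash, Kuiper and Garsia, but to do so with exact solutions. Every flat torus is obtained from a rectangular one by stretching, orthogonally to a closed geodesic, by a factor of at most $5/2$. We produce this stretch by wrinkling a homogeneous torus with many small waves of least bending energy. The waves converge, after rescaling, to an Euler elastica, and $5/2$ is small enough for that elastica to be embedded.

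In higher genus, we prove that a closed constrained Willmore surface is special as soon as its quotient by a finite group of rotations is a sphere with at most four branch points (Theorem \ref{four}). This applies to all surfaces with the cyclic symmetry of Lawson's minimal surface $\xi_{g,1}$. We then realise every nearby conformal class with this symmetry by an embedded special surface, of least type at least $2$ unless the class is rectangular (Theorem \ref{genus}). For the surfaces of constant mean curvature in the rectangular classes, in large genus, see \cite{HHT,HH}. We know of no earlier closed surface of genus $g\geq2$ shown to be special of least type greater than $1$.

The embedding question for an arbitrary Riemann surface of genus $g\geq 2$ is not settled here, nor is the exact least type of our higher genus examples.

\section{Constrained Willmore surfaces in the conformal $3$-sphere}

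Throughout, $\Sigma$ is a compact connected Riemann surface and $f:\Sigma\to S^3\subset\R^4$ is a smooth conformal immersion. We write $\nu$ for its unit normal, $A$ for its second fundamental form, $H=\frac12\operatorname{tr}A$, and $A^\circ$ for the trace-free part of $A$.

\subsection{The Euler--Lagrange equation}

The Willmore energy is
$$\W(f)=\int_\Sigma(1+H^2)\,\D A=\frac12\int_\Sigma|A^\circ|^2\,\D A+2\pi\chi(\Sigma).$$
Following \cite{BPP}, $f$ is \emph{constrained Willmore} if there is a holomorphic quadratic differential $\Phi$, a \emph{multiplier}, such that
\begin{equation}\label{EL}
\delta\W(\varphi\nu)=\int_\Sigma\varphi\,\langle A^\circ,\Ree\Phi\rangle\,\D A
\end{equation}
for all normal variations $\varphi\nu$. This condition can be tested in any metric conformal to the round one. In the round metric, the left hand side is $\int\varphi\,(\Delta H+|A^\circ|^2H)\,\D A$.

\subsection{Flat connections and polynomial conserved quantities}

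Let $\R^{4,1}=\R^4\oplus\R e_0$, with $(e_0,e_0)=-1$, and identify $o(\R^{4,1})$ with $\wedge^2\R^{4,1}$. Set
$$\sigma=f+e_0,\quad \Lambda^{0,1}=\langle\sigma,\sigma_{\bar z}\rangle,\quad Y=\nu+H\sigma,\quad S=\langle Y\rangle^\perp,$$
so that $S$ is the central sphere congruence. Let $\rho$ be reflection across $S$. The trivial connection splits as $\D=\mathcal D+\cN$, where $\mathcal D$ preserves $S$ and $S^\perp$ and $\cN$ interchanges them. A multiplier corresponds, in a M\"obius equivariant way, to a real $1$-form $q$, and
\begin{equation}\label{types}
q^{1,0}\in\Omega^{1,0}(\wedge^2\Lambda^{0,1}),\qquad \cN^{1,0}\in\Omega^{1,0}(\Lambda^{0,1}\wedge S^\perp).
\end{equation}
The metric connections
$$\D^\lambda=\mathcal D+\lambda\cN^{1,0}+\lambda^{-1}\cN^{0,1}+(\lambda^2-1)q^{1,0}+(\lambda^{-2}-1)q^{0,1}$$
on $\Sigma\times\C^5$ are then flat for all $\lambda\in\C\setminus\{0\}$; see \cite{BC,BQ} for these facts. Note that $\D^1=\D$, $\rho\circ\D^\lambda\circ\rho=\D^{-\lambda}$ and $\overline{\D^\lambda}=\D^{1/\bar\lambda}$.

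\begin{definition}[\cite{QS}]
A \emph{polynomial conserved quantity of type $d$} is a Laurent polynomial $p(\lambda)=\sum_{k=-d}^dp_k\lambda^k$, with coefficients $p_k:\Sigma\to\C^5$, such that
$$\D^\lambda p(\lambda)=0,\quad \overline{p(\lambda)}=p(1/\bar\lambda),\quad \rho\,p(\lambda)=(-1)^{d+1}p(-\lambda),\quad p(1)\neq0.$$
If one exists for some multiplier, $f$ is \emph{special of type $d$}. We call the smallest such $d$ the \emph{least type} of $f$.
\end{definition}

Type $d$ implies type $d+1$, and surfaces of constant mean curvature have type $1$ \cite{QS}. We also need the converse from \cite{QS}, in the following form.

\begin{lemma}\label{type1}
If $f$ is special of type $1$, then $(Y,v)$ is constant for some non-zero $v\in\R^{4,1}$. Equivalently, where $(\sigma,v)\neq0$, the surface has constant mean curvature in the space-form defined by $v$.
\end{lemma}

\begin{proof}
The vector $v=p(1)$ is real and constant. Write $p_1=\beta Y$. As $(p(\lambda),p(\lambda))$ is constant on $\Sigma$, so is its top coefficient $\beta^2$. Hence $(Y,v)=2\Ree\beta$ is constant.
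\end{proof}

\section{Conserved quantities from symmetries}

\subsection{Equivariant tori}

\begin{proposition}\label{equiv}
Let $f$ be a constrained Willmore torus. Suppose that the flow $\phi_t$ of a translation field $X$ on $\Sigma$ satisfies $f\circ\phi_t=e^{t\mathsf X}f$, with $\mathsf X\in o(\R^4)$ invertible. Then $f$ is special of type $2$.
\end{proposition}

\begin{proof}
Holomorphic quadratic differentials on a torus are translation invariant. Hence $\omega=\D^\lambda-\D$ has Lie derivative $\mathcal L_X\omega=[\mathsf X,\omega]$. Contracting the flatness equation with $X$ shows that
$$\xi(\lambda)=\mathsf X+\omega(X)$$
is $\D^\lambda$-parallel. Moreover, $[\mathsf X,\rho]=\D_X\rho=[\cN(X),\rho]$, so that $\rho\,\xi(\lambda)\rho=\xi(-\lambda)$.

Let $*:\wedge^4\C^5\to\C^5$ be the Hodge star and set $p=*(\xi\wedge\xi)$. This is parallel and satisfies the reality condition. Since $\det\rho=-1$, we have $\rho\,p(\lambda)=-p(-\lambda)$. Also $p(1)=*(\mathsf X\wedge\mathsf X)\neq0$. The coefficients of $\lambda^2$ and $\lambda$ in $\xi$ are $q^{1,0}(X)$ and $\cN^{1,0}(X)$. As $\Lambda^{0,1}$ has rank $2$, \eqref{types} gives $p_4=p_3=0$, and then $p_{-4}=p_{-3}=0$ by reality.
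\end{proof}

\subsection{Finite groups of rotations}

\begin{theorem}\label{four}
Let $f$ be constrained Willmore. Let $G$ be a finite group of holomorphic automorphisms of $\Sigma$ and $R:G\to SO(4)$ a homomorphism with $f\circ\gamma=R(\gamma)f$ for all $\gamma\in G$. If $\Sigma\to\Sigma/G$ is a covering of the Riemann sphere with at most four branch values, then $f$ is special.
\end{theorem}

The proof rests on the next lemma, which adapts an argument of Hitchin \cite{Hi}; compare also \cite{Bo}.

\begin{lemma}\label{poly}
If $\D^\lambda$ has a non-zero parallel section on $\Sigma$ for every $\lambda\in\C\setminus\{0\}$, then $f$ is special.
\end{lemma}

\begin{proof}
The parallel sections form the kernel of
$$\big((\D^\lambda)^{0,1},\ \lambda^{-2}(\D^\lambda)^{1,0}\big),$$
acting from the Sobolev space $H^2$ to $H^1$. This family of operators is holomorphic on $\mathbb P^1\setminus\{0\}$. Its first component is elliptic, so each member has finite-dimensional kernel and closed range. Interchanging the two types gives a similar family on $\mathbb P^1\setminus\{\infty\}$.

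Near any $\lambda_0\in\mathbb P^1$, projection along the range at $\lambda_0$ reduces the kernel to that of a holomorphic family of linear maps on a finite-dimensional space. By Cramer's rule, there are holomorphic $H^2$-valued functions $s_1,\dots,s_r$ near $\lambda_0$ which form a basis of parallel sections for all nearby $\lambda\neq\lambda_0$. The number $r\geq1$ is independent of $\lambda_0$.

Evaluation at a point $x_0$ is injective on parallel sections. We thus get a meromorphic, hence rational, map from $\mathbb P^1$ to the Grassmannian of $r$-planes in $\C^5$. Choose a non-zero polynomial $v(\lambda)$ with values in these planes and, for generic $\lambda$, let $p(\lambda)$ be the parallel section with value $v(\lambda)$ at $x_0$. Locally, $p=\sum c_is_i$ with $c_i$ meromorphic, so $p$ is rational. After clearing denominators, it is a non-zero polynomial with $\D^\lambda p(\lambda)=0$. Its coefficients are smooth, being linear combinations of its values.

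The commuting involutions $p\mapsto\overline{p(1/\bar\lambda)}$ and $p\mapsto\rho\,p(-\lambda)$ act on Laurent polynomial solutions. We may therefore assume that $p$ is fixed by the first and is an eigenvector of the second. If $p(1)=0$, then $p(-1)=0$, and division by $i(\lambda-\lambda^{-1})$ gives a solution of the same kind and of lower degree. So we may also assume that $p(1)\neq0$. It remains to choose $d\geq\deg p$ with the right parity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
By averaging, choose a $G$-invariant multiplier. The action $(x,v)\mapsto(\gamma x,R(\gamma)v)$ then preserves $\D^\lambda$, which descends to a flat bundle over the complement of the branch values. Its monodromy group $\Gamma$ has generators $T_1,\dots,T_k$, with $k\leq4$ and $T_1\cdots T_k=1$.

Since $\D^\lambda$ is smooth on all of $\Sigma$, each $T_i$ is conjugate to $R(\gamma)$, for some $\gamma$ fixing a point $x$. This element of $SO(4)$ fixes $f(x)$, so it is a rotation in a $2$-plane, and $\rank(T_i-1)\leq2$. Scott's inequality \cite{Sc} states that, for any such generators acting on a vector space $V$,
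$$\sum_i\rank(T_i-1)\geq\codim V^\Gamma+\codim (V^*)^\Gamma.$$
Here $V=\C^5$ is self-dual, so $8\geq 2(5-\dim V^\Gamma)$ and $V^\Gamma\neq0$. This gives a non-zero parallel section away from the ramification points. It extends across them, and Lemma \ref{poly} applies.
\end{proof}

\section{Embedded special constrained Willmore tori}

\begin{theorem}\label{tori}
Every compact Riemann surface $\Sigma$ of genus one admits conformal constrained Willmore embeddings $f_n:\Sigma\to S^3$, for all large integers $n$, such that $\W(f_n)/n^2$ has a positive limit. In particular, infinitely many of them are pairwise M\"obius inequivalent. Each $f_n$ is special of least type $2$. If $\Sigma$ is not rectangular, the $f_n$ can be taken to be Hopf tori.
\end{theorem}

We begin with two facts of plane geometry.

\subsection{Lattices and elastic curves}

\begin{lemma}\label{lattice}
Every lattice in $\R^2$ has a basis $e_1,e_2$ with the following property. There are coprime positive integers $m,l$ and a number $K\in(1,5/2]$ such that the linear map $C$ which fixes $X=me_1+le_2$ and multiplies $X^\perp$ by $1/K$ satisfies $Ce_1\perp Ce_2$. If the lattice is not rectangular, we can take $m=l=1$.
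\end{lemma}

\begin{proof}
We may allow $l<0$, changing the sign of $e_2$ at the end. Let $u_1,u_2,U$ be the unit vectors along $e_1,e_2,X$, and let $\omega$ be the angle between $e_1$ and $e_2$. The condition to be met is
$$\cos\omega+(K^2-1)\langle u_1,U\rangle\langle u_2,U\rangle=0.$$

If the lattice is not rectangular, a reduced basis spans an acute triangle. Let $e_1,e_2$ be its sides issuing from the largest angle $\omega$, let $\omega_1,\omega_2$ be the other angles, and take $X=e_1-e_2$. The condition becomes
$$K^2=\tan\omega_1\tan\omega_2=1+\frac{\tan\omega_1+\tan\omega_2}{\tan\omega}\in(1,3].$$

If the lattice has an orthogonal basis $e,e'$, with $|e|\leq|e'|$, take $e_1=e$ and $e_2=e+e'$. Then $\omega\in[\pi/4,\pi/2)$. For $U$ parallel to $u_1-u_2$, the condition gives $K=\cot(\omega/2)\in(1,1+\sqrt2\,]$. As $1+\sqrt2<5/2$, any sufficiently close rational direction will do.
\end{proof}

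For $K>1$, set
\begin{equation}\label{planar}
\mu_K=\inf\Big\{\int_0^1\dot\vartheta^2\,\D t\ :\ \vartheta\in H^1(\R/\Z,\R),\ \int_0^1e^{i\vartheta}\,\D t=\frac1K\Big\}.
\end{equation}

\begin{lemma}\label{elastica}
Let $1<K\leq5/2$. Then $\mu_K$ is positive and attained. For every minimiser $\vartheta$, the curve $t\mapsto\int_0^te^{i\vartheta}$ is injective on $\R$.
\end{lemma}

\begin{proof}
For $\vartheta=B\cos2\pi t$, the integral $\int_0^1e^{i\vartheta}$ is real and equals $1$ at $B=0$. Since $\cos x\leq1-x^2/2+x^4/24$, it is at most $25/64<1/K$ at $B=\sqrt3$. Some $B\leq\sqrt3$ is thus admissible, and $\mu_K\leq6\pi^2$. The direct method gives a minimiser. It is non-constant because $K>1$, so $\mu_K>0$.

For non-constant $\vartheta$, the functions $\sin\vartheta$ and $\cos\vartheta$ are linearly independent. A minimiser therefore satisfies $\ddot\vartheta=-c\sin\vartheta+c'\cos\vartheta$. Integration gives $c'=0$, and then $c\neq0$. So $\vartheta$ is an oscillation of a pendulum about some $\vartheta_e\in\pi\Z$. Its amplitude $\alpha$ satisfies
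$$4\alpha\leq\int_0^1|\dot\vartheta|\,\D t\leq\pi\sqrt6.$$
Hence $\alpha<\pi/2+2/5$, and
\begin{equation}\label{cosbound}
\cos(\vartheta-\vartheta_e)>-2/5\geq-1/K.
\end{equation}
If $\vartheta_e$ were an odd multiple of $\pi$, the left hand side would have mean $-1/K$. So we may take $\vartheta_e=0$.

Let $P$ be the least period. After a shift of $t$, the function $\vartheta$ increases from $0$ to $\alpha$ on $[0,P/4]$, is odd, and satisfies $\vartheta(P/2-t)=\vartheta(t)$. Write $x_1+ix_2=\int_0^te^{i\vartheta}$. By these symmetries, $x_1(P/4)=P/(4K)$. On $[0,P/4]$, the function $x_1$ is concave, so it is positive except at $0$. By \eqref{cosbound}, on the same interval,
$$x_1(t)=\frac{P}{4K}-\int_t^{P/4}\cos\vartheta<\frac{P}{2K}.$$
Since $x_1(P/2-t)=P/(2K)-x_1(t)$, we obtain $0<x_1<P/(2K)$ on $(0,P/2)$. On that interval, $x_2$ is strictly increasing. The arc over $[0,P/2]$ is thus simple and crosses a vertical strip, meeting the boundary only at its ends. The rest of the curve is obtained by successive reflections in the boundary lines, so the curve is injective.
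\end{proof}

\subsection{Tori invariant under a circle action}

The reduction that follows is standard, cf.\ \cite{Pi,He2}. Fix coprime positive integers $m,l$, and integers $m',l'$ with $ml'-lm'=1$. Parametrise the complement of two great circles in $S^3\subset\C^2$ by
$$\big(\cos\psi\ e^{i(mx+m'y)},\ \sin\psi\ e^{i(lx+l'y)}\big),\qquad \psi\in(0,\pi/2),\quad x,y\in\R/2\pi\Z.$$
The Killing field $X=\partial_x$ has $|X|^2=m^2\cos^2\psi+l^2\sin^2\psi$. Dividing the round metric by $|X|^2$ gives
$$\hat g=(\D x+a\,\D y)^2+w^2\D y^2+\D r^2,$$
where
$$\D r=\frac{\D\psi}{|X|},\qquad w=\frac{\sin\psi\cos\psi}{|X|^2},\qquad a=\frac{mm'\cos^2\psi+ll'\sin^2\psi}{|X|^2}.$$
We regard $a$ and $w$ as functions of $r$. Differentiation gives
$$F:=a_r/w=2ml/|X|>0.$$

The orbit space is an annulus with metric $\D r^2+w^2\D y^2$. Let $\gamma$ be a closed immersed curve in it, with arc length $s$ and geodesic curvature $\kappa$, and set
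$$\ell(\gamma)=\int_\gamma\D s,\qquad h(\gamma)=\int_\gamma a\,\D y.$$
The torus $T_\gamma$ over $\gamma$ is embedded if $\gamma$ is simple. With $\tilde x=x+\int a\,\D y$, the metric induced on it by $\hat g$ is $\D\tilde x^2+\D s^2$. Thus $z=\tilde x+is$ is a conformal coordinate, with period lattice
\begin{equation}\label{periods}
2\pi\Z+(h+i\ell)\Z.
\end{equation}
For $\hat g$, the field $X$ is a unit Killing field, and its dual $1$-form has exterior derivative $F\,\D r\wedge w\,\D y$. Hence the second fundamental form of $T_\gamma$ is $\kappa\,\D s^2\pm F\,\D\tilde x\,\D s$. It follows that
\begin{equation}\label{Acirc}
A^\circ=-\tfrac12\Ree\big((\kappa\pm iF)\,\D z^2\big),\qquad \W(T_\gamma)=\frac\pi2\,\cE(\gamma),
\end{equation}
where $\cE(\gamma)=\int_\gamma(\kappa^2+F^2)\,\D s$.

\subsection{Corrugation of a homogeneous torus}

Fix $r_0$ and write $a_0=a(r_0)$, $w_0=w(r_0)$. Let $\Z_n$ act by $y\mapsto y+2\pi/n$.

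\begin{proposition}\label{corrugate}
Let $1<K\leq5/2$. For all large $n$, there is a smooth, simple, closed, $\Z_n$-invariant curve $\gamma_n$ with
$$\ell=2\pi Kw_0,\qquad h=2\pi a_0,$$
which locally minimises $\cE$ among $\Z_n$-invariant curves with these values of $\ell$ and $h$. The ratio $\kappa/F$ is not constant on $\gamma_n$, and $\cE(\gamma_n)/n^2\to\mu_K/\ell$.
\end{proposition}

\begin{proof}
Set $\ell=2\pi Kw_0$ and $\varepsilon=\ell/n$, and fix a small compact interval $I$ centred at $r_0$. For $\vartheta\in H^1(\R/\Z,\R)$ and $r_*\in I$, define a curve with arc length $s=\varepsilon t$ by
$$r(t)=r_*+\varepsilon\int_0^t\sin\vartheta,\qquad y(t)=\varepsilon\int_0^t\frac{\cos\vartheta}{w(r)}.$$
Impose the constraints
\begin{equation}\label{constraints}
\int_0^1\sin\vartheta=0,\qquad\int_0^1\frac{\cos\vartheta}{w(r)}=\frac1{Kw_0},\qquad\int_0^1\frac{(a(r)-a_0)\cos\vartheta}{w(r)}=0.
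\end{equation}
The first two say that $r(t+1)=r(t)$ and $y(t+1)=y(t)+2\pi/n$. The curve is then closed of period $n$, is $\Z_n$-invariant and has length $\ell$. The third says that $h=2\pi a_0$. Since $\varepsilon\kappa=\dot\vartheta-\varepsilon(w_r/w)\cos\vartheta$, we have $\cE=(n^2/\ell)E_\varepsilon$, where
$$E_\varepsilon(\vartheta,r_*)=\int_0^1\Big(\dot\vartheta-\varepsilon\frac{w_r}{w}\cos\vartheta\Big)^2+\varepsilon^2F^2\ \D t.$$

\emph{The limit problem.} The functional and the constraints depend smoothly on $\varepsilon$, also at $\varepsilon=0$. There, as $a$ is strictly increasing, \eqref{constraints} reduces to $r_*=r_0$ and $\int_0^1e^{i\vartheta}=1/K$. The problem of minimising $E_0$ is thus \eqref{planar}.

At $\varepsilon=0$, the constraint map is a submersion at every admissible pair. Indeed, the first two constraints have independent $\vartheta$-derivatives, because $\vartheta$ is not constant. The third has zero $\vartheta$-derivative and $r_*$-derivative $a_r(r_0)/(Kw_0)\neq0$. By the implicit function theorem, applied at a minimiser of \eqref{planar}, there are admissible pairs for all small $\varepsilon$, with $E_\varepsilon\leq\mu_K+o(1)$.

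\emph{Minimisers.} Normalise $\vartheta(0)\in[-\pi,\pi]$. A bound on $E_\varepsilon$ then bounds $\vartheta$ in $H^1$. The constraints are continuous under uniform convergence and $E_\varepsilon$ is weakly lower semicontinuous. So a minimiser $(\vartheta_\varepsilon,r_\varepsilon)$ exists.

Any sequence $\varepsilon\to0$ has a subsequence along which $r_\varepsilon$ converges and $\vartheta_\varepsilon$ converges weakly in $H^1$ and uniformly. The limit is admissible for $\varepsilon=0$ and has $E_0\leq\mu_K$. Hence $r_\varepsilon\to r_0$, the limit $\vartheta_0$ minimises \eqref{planar}, and $E_\varepsilon\to\mu_K$.

For small $\varepsilon$, therefore, $r_\varepsilon$ is interior to $I$ and the constraint map is a submersion at the minimiser. The Lagrange multiplier rule expresses $\ddot\vartheta_\varepsilon$ on $(0,1)$ in terms of $\vartheta_\varepsilon$, $\dot\vartheta_\varepsilon$ and integrals of functions of these. So $\vartheta_\varepsilon$ is smooth on $(0,1)$, and everywhere, since the origin of $t$ can be shifted. Let $\gamma_n$ be the corresponding curve. Every $C^2$-close invariant curve with the same $\ell$ and $h$ comes, up to rotation, from an admissible pair. This gives the local minimality.

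If $\kappa=cF$ for a constant $c$, then $\dot\vartheta_\varepsilon=\varepsilon\big(cF+(w_r/w)\cos\vartheta_\varepsilon\big)$. Integration over a period bounds $c$ independently of $\varepsilon$, so $E_\varepsilon=O(\varepsilon^2)$. For small $\varepsilon$, this contradicts $\mu_K>0$.

\emph{Embeddedness.} Consider the plane curves
$$c_\varepsilon(t)=\varepsilon^{-1}\big(w_0\,y(t)+i(r(t)-r_\varepsilon)\big).$$
They satisfy $c_\varepsilon(t+1)=c_\varepsilon(t)+1/K$, so they define closed curves in the fixed cylinder $\C/K^{-1}\Z$. Along a subsequence as above, these converge in $C^1$ to $\int_0^te^{i\vartheta_0}$, which is embedded in the cylinder by Lemma \ref{elastica}. Embeddings of the circle form a $C^1$-open set. As every sequence has such a subsequence, $c_\varepsilon$ is injective on $\R$ for all small $\varepsilon$. Finally, $\gamma_n$ is identified with the projection of $c_\varepsilon$ to $\C/nK^{-1}\Z$, so it is simple.
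\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{tori}]
Apply Lemma \ref{lattice} to the lattice $\Pi$ of $\Sigma$. Use the resulting $m,l$ to define the circle action, which is the Hopf action when $m=l=1$. Let $r_0$ correspond to $\tan\psi=|Ce_2|/|Ce_1|$. The homogeneous torus $r=r_0$ is conformal to $\R^2/C\Pi$, with the orbits corresponding to $X$. By \eqref{periods}, $C\Pi$ is similar to the lattice generated by $2\pi$ and $2\pi(a_0+iw_0)$, with $X$ corresponding to $2\pi$. Undoing the contraction, $\Pi$ is similar to the lattice generated by $2\pi$ and $2\pi(a_0+iKw_0)$.

For the curves of Proposition \ref{corrugate}, $T_{\gamma_n}$ is therefore the image of a conformal embedding $f_n$ of $\Sigma$. By \eqref{Acirc}, $\W(f_n)/n^2\to\pi\mu_K/(2\ell)>0$.

Under a normal variation of $\gamma_n$ with speed $\varphi$,
$$\delta\ell=-\int\kappa\varphi\,\D s,\qquad\delta h=\pm\int F\varphi\,\D s.$$
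These functionals are independent on $\Z_n$-invariant $\varphi$, since $\kappa/F$ is not constant. For such $\varphi$, then, $\delta\cE$ is a fixed linear combination of them. The $L^2$-gradient of $\W$ at $f_n$, computed in $\hat g$, is invariant under the circle action and under $\Z_n$. It is thus determined by its pairing with invariant functions, and equals $c_1\kappa+c_2F$ for constants $c_1,c_2$. By \eqref{Acirc}, this is $\langle A^\circ,\Ree(c\,\D z^2)\rangle$ for some $c\in\C$. So \eqref{EL} holds.

Since $ml\neq0$, Proposition \ref{equiv} shows that $f_n$ has type $2$. Suppose it had type $1$, and take $v$ from Lemma \ref{type1}. As $F>0$, the surface has no umbilics, so $(\sigma,v)\neq0$ on a dense open set. There, the Hopf differential in the space-form of $v$ is holomorphic and is a real multiple of $(\kappa\pm iF)\,\D z^2$. The argument of $\kappa+iF$, a periodic function of $s$ with values in $(0,\pi)$, is then harmonic, hence constant. This contradicts Proposition \ref{corrugate}.
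\end{proof}

\section{Embedded special constrained Willmore surfaces of higher genus}

Fix $g\geq2$ and let $M=\xi_{g,1}\subset S^3\subset\C^2$ be Lawson's embedded minimal surface of genus $g$ \cite{La}. Its area is less than $8\pi$ \cite{Ku}. It is invariant under $D_2\times D_{g+1}$, where $D_k$ is the dihedral group of order $2k$, acting on the corresponding factor $\C$. This group preserves each side of $M$, so its subgroup $G$ of rotations acts holomorphically. The axis $z_2=0$ of $\Z_{g+1}\subset G$ meets $M$ in four points. By the Riemann--Hurwitz formula, $M/\Z_{g+1}$ is a sphere with four branch values.

It follows that, for any $G$-invariant conformal structure, the $\Z_{g+1}$-invariant holomorphic quadratic differentials form a complex line. For $M$ itself, this line is spanned by the Hopf differential, which is $G$-invariant. The Teichm\"uller space $\mathcal T$ of $G$-invariant structures therefore has complex dimension one. Its points are obtained by moving the four branch values.

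Fix a reflection $\iota\in D_2\times D_{g+1}$. It acts antiholomorphically on $\mathcal T$, and we choose a holomorphic coordinate $\tau$, centred at $M$, in which it acts by conjugation. The classes with $\tau$ real are the \emph{rectangular} ones.

\begin{theorem}\label{genus}
Every conformal class in a neighbourhood of $M$ in $\mathcal T$ is realised by an embedded, $G$-invariant, special constrained Willmore surface with $\W<8\pi$. This surface has constant mean curvature if the class is rectangular, and least type at least $2$ otherwise.
\end{theorem}

The conformal constraint is degenerate at $M$ in the non-rectangular direction, so the surfaces will be found by bifurcation. A similar degeneracy is treated for tori in \cite{HN}.

\subsection{Symmetric variations of Lawson's surface}

Let $L=\Delta+2+|A|^2$ be the Jacobi operator of $M$. The Hessian of $\W$ at $M$ is $\cA=\frac12L(L-2)$ \cite{We}. We use the theorem of Kapouleas and Wiygul \cite{KW}: $L$ has exactly $2g+3$ positive eigenvalues, counted with multiplicity, and its kernel is the $6$-dimensional space induced by $o(\R^4)$. Kusner and Wang \cite{KuW} prove Willmore stability of $M$ without any symmetry; we need only the following, which has a short proof.

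\begin{lemma}\label{positive}
On $G$-invariant functions, $L$ is invertible and $\cA$ is positive definite.
\end{lemma}

\begin{proof}
The group $G$ contains $(z_1,z_2)\mapsto(-z_1,z_2)$ and a product of two reflections, one in each factor. No non-zero element of $o(\R^4)$ commutes with both, so $L$ has no invariant kernel.

Let $E_+$ be the sum of the positive eigenspaces of $L$. The Jacobi field $J=\langle(0,iz_2),\nu\rangle$ is non-zero, invariant under $D_2$ and odd under the reflections of $D_{g+1}$. The mirrors of these reflections cut $S^3$ into $2g+2$ wedges. The restrictions of $J$ to the wedges, extended by zero, span a copy of the regular representation of $D_{g+1}$ in $H^1(M)$. On this space, $D_2$ acts trivially and the quadratic form of $L$ vanishes.

Let $E$ be the orthogonal complement, in this space, of $J$ and of the trivial representation. Then $\dim E=2g$. Since $G$ projects onto $D_{g+1}$, the space $E$ has no non-zero $G$-invariant vector. An element of $E$ orthogonal to $E_+$ lies in $\ker L$. By unique continuation, it is then a multiple of $J$, hence zero. So $E$ projects injectively and equivariantly into $E_+$.

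The two components of $\nu$ in the first factor $\C$ are independent, satisfy $Lu=2u$, and are odd under $(z_1,z_2)\mapsto(-z_1,z_2)$. Together with the image of $E$, they span a $(2g+2)$-dimensional subrepresentation of $E_+$ without $G$-invariant vectors. The only invariant direction in $E_+$ is thus the first eigenfunction. Its eigenvalue is simple and the largest, so it exceeds $2$. All other invariant eigenvalues are negative, and $L(L-2)>0$.
\end{proof}

Let $\mathcal X$ be the space of $G$-invariant functions of class $C^{4,\alpha}$ on $M$. For small $u\in\mathcal X$, let $f_u$ be the normal graph of $u$. It is embedded, with $\W<8\pi$, and its metric is
\begin{equation}\label{graph}
g_u=g_0-2uA+\D u\otimes\D u+O(u^2),
\end{equation}
where the last term involves no derivatives of $u$. Write $\W(u)$ and $\tau(u)$ for its energy and conformal class, and set $\cC=\Imm\tau$.

We recall some standard facts of Teichm\"uller theory \cite{Ah,EE}. The class $\tau$ depends holomorphically on the Beltrami coefficient in $L^\infty$. Its differential at $g_u$ is
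$$\delta\tau=-\frac12\int\langle\delta g,\Phi_u\rangle\,\D A,$$
where $\Phi_u$ is a non-zero $G$-invariant holomorphic quadratic differential, depending smoothly on $u$. A normal variation $\varphi\nu$ therefore gives $\delta\tau=\int\varphi\langle A^\circ,\Phi_u\rangle\,\D A$. Consequently, a critical point in $\mathcal X$ of
\begin{equation}\label{lagr}
\W-s\Ree\tau-t\,\cC,\qquad s,t\in\R,
\end{equation}
satisfies \eqref{EL} for invariant variations, and hence, by symmetry, for all variations. It is smooth by elliptic regularity.

As $L$ is invertible, a small invariant function is determined by the mean curvature of its graph. The graphs of constant mean curvature thus form a curve through $0$, tangent to $\varphi_0=L^{-1}1$, and are $\iota$-invariant. For each of them, the Hopf differential and $\Phi_u$ are invariant holomorphic differentials which $\iota$ takes to their conjugates. So they are real multiples of each other. Along this curve, therefore, $\cC=0$ and $\D\cC=0$, while $\D\W$ is a multiple of $\D\Ree\tau$.

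At $u=0$, the gradient of $\Ree\tau$ is a non-zero multiple of $|A|^2=2\cA\varphi_0$. Hence $b=\Ree\tau$ is a parameter on the curve, which we write as $b\mapsto u_b$. Moreover, the tangent space $\mathcal X_0$ of $\{\Ree\tau=0\}$ at $0$ is the $\cA$-orthogonal complement of $\varphi_0$. Let $\cB$ be the Hessian of $\cC$ at $0$. Differentiating $\D\cC(u_b)=0$ gives $\cB\varphi_0=0$.

\begin{lemma}\label{eigen}
There is a real $t_0\neq0$ such that $N=\ker(\cA-t_0\cB)$ is a non-zero finite-dimensional subspace of $\mathcal X_0$.
\end{lemma}

\begin{proof}
By \eqref{graph},
$$\int u\,\cB u=-\int\langle\D u\otimes\D u,\Imm\Phi_0\rangle\,\D A+O(\|u\|_{C^0}^2).$$
Take a small disc, disjoint from its $G$-translates, on which $\Phi_0=\D z^2$, with $z=x+iy$. For a cut-off function $\eta$, let $u$ be the invariant extension of $k^{-1}\eta\cos k(x+y)$. The right hand side has a non-zero limit as $k\to\infty$, so $\cB\neq0$.

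The operator $\cB$ is bounded from $C^{4,\alpha}$ to $C^{2,\alpha}$. Thus $\cA^{-1}\cB$ is compact on $\mathcal X$, and it is symmetric for the inner product $\int u\,\cA v$. By Lax's theorem \cite{Lax}, such an operator extends to a compact self-adjoint operator on the Hilbert completion, with the same non-zero eigenvalues and eigenspaces. It therefore has a non-zero real eigenvalue $1/t_0$. The eigenspace is $\cA$-orthogonal to $\varphi_0\in\ker\cB$.
\end{proof}

\subsection{Surfaces with non-rectangular conformal class}

\begin{proof}[Proof of Theorem \ref{genus}]
The surfaces $u_b$ realise the rectangular classes. For the others, parametrise the hypersurface $\{\Ree\tau=b\}$ by
$$w\in\mathcal X_0\ \mapsto\ u_b+w+\beta(b,w)\varphi_0,\qquad\beta(b,0)=0,$$
and regard $\W-t\cC$ as a function of $w$. The point $w=0$ is critical for all $b$ and $t$. For $b=0$, the Hessian there is the restriction of $\cA-t\cB$. Any critical point is a critical point of \eqref{lagr}, for some $s$.

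Split $\mathcal X_0=N\oplus N'$ orthogonally for $\cA$. The operator $1-t_0\cA^{-1}\cB$ is invertible on $N'$. Lyapunov--Schmidt reduction then gives a smooth function $\Psi(b,t,x)$, defined near $(0,t_0,0)$ in $\R^2\times N$, with these properties:
\begin{itemize}
\item critical points of $\Psi(b,t,\cdot)$ give critical points of $\W-t\cC$, with $x=0$ giving $w=0$;
\item $\partial_t\Psi=-\cC$, evaluated at the corresponding graph;
\item the Hessian of $\Psi(0,t,\cdot)$ at $x=0$ is $(1-t/t_0)\cA|_N$.
\end{itemize}

We now follow an argument of B\"ohme \cite{Boe}. Write $x=\varrho\theta$, with $\theta$ in the $\cA$-unit sphere of $N$. At $x=0$, both $\D_x\Psi$ and $\partial_t\Psi$ vanish for all $b,t$. So $\varrho^{-1}\partial_\varrho\Psi$ and $-\varrho^{-2}\partial_t\Psi$ extend smoothly to $\varrho=0$. At $b=\varrho=0$, their values are $1-t/t_0$ and $1/(2t_0)$.

By the implicit function theorem, $\partial_\varrho\Psi=0$ is solved by a smooth function $t=T(b,\varrho,\theta)$, close to $t_0$. With this value of $t$, the quotient $\cC/\varrho^2$ is smooth and close to $1/(2t_0)$. For all small $b$, and all small $c$ with the sign of $t_0$, the set $\{\cC=c\}$ is therefore a smooth radial graph over the unit sphere of $N$.

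On this compact manifold, the differential of $\Psi(b,T,x)+cT$ is the restriction of $\D_x\Psi$, because $\partial_t\Psi=-c$. At a minimum, $\D_x\Psi$ vanishes in the tangent directions. It vanishes in the radial direction by the choice of $T$. We have found a constrained Willmore graph with $\tau=b+ic$, which tends to $0$ in $\mathcal X$ as $\tau\to0$. Applying $\iota$ gives the other sign of $c$. All these surfaces are special, by Theorem \ref{four} applied to $\Z_{g+1}$.

Finally, suppose that graphs $u_j\to0$, with $\cC(u_j)\neq0$, were special of type $1$. By Lemma \ref{type1}, $(Y_j,v_j)$ is constant for some vectors $v_j$ of Euclidean norm one. Pass to a limit $v=v'+v''e_0$, with $v'\in\R^4$. Then $\langle\nu,v'\rangle$ is constant on $M$. Since $\Delta\nu=-|A|^2\nu$, this constant is zero, and so $v'=0$, as $M$ is not a great sphere.

For large $j$, then, $v_j$ has a non-zero $e_0$-component. The group $G$ fixes no non-zero vector of $\R^4$, and $Y_j$ is equivariant. Averaging $v_j$ over $G$ shows that $(Y_j,e_0)=-H_j$ is constant. So $u_j$ lies on the curve $b\mapsto u_b$, where $\cC=0$. This contradiction completes the proof.
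\end{proof}

\end{document}
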